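\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Art}{Art}

\title[Mutually unbiased measurements with nearly maximal purity]
{Complete sets of mutually unbiased measurements\\ with nearly maximal purity}
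\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{81P45, 05B15 (primary), 42C15, 52C17, 11R37 (secondary)}

\begin{document}

\begin{abstract}
A complete set of mutually unbiased measurements on $\bC^d$ has the geometry of
$d+1$ mutually unbiased bases, but its elements may be mixed states of a common
purity $\kappa$. Kalev and Gour, who introduced these sets, reached
$\kappa=1/d+2/d^2$, and it has been open how large $\kappa$ can be when $d$ is
not a prime power. We show that the best purity tends to one: it exceeds
$1-4/\sqrt d$ in every dimension. The construction starts from a net in a finite
phase space and assigns to each point a mixture of one vector from a Gabor frame
and one pure state for each line through that point. When $d+1$ is a prime
power, Gauss sums provide the frame and the proof is elementary. For general $d$
the frame is generated by a Galois conjugate of a finite quantum dilogarithm.
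Here we rely on two recent preprints of Radchenko and Wheeler, the second of
which establishes Stark's reciprocity law for real quadratic fields. The
resulting states are optimal packings among states of limited purity.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much of the geometry of mutually unbiased bases survives in
an arbitrary dimension once the states are allowed to be slightly mixed. Two
orthonormal bases of $\bC^d$ are unbiased if all inner products between them
have modulus $d^{-1/2}$. At most $d+1$ bases can be pairwise unbiased. Sets of
this size exist when $d$ is a prime power, and they are optimal for determining
an unknown state \cite{WF}. None is known in any other dimension \cite{MW}, and
a recent computer-assisted proof shows that there is none in dimension six
\cite{OAI}.

Kalev and Gour \cite{KG} proposed to keep the exact unbiasedness and to give up
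purity instead. Their \emph{mutually unbiased measurements} are resolutions of
the identity into $d$ states of a common purity $\kappa\in(1/d,1]$, such that
states from different measurements have Hilbert--Schmidt inner product $1/d$. The
number $\kappa$ is also called the efficiency parameter. The value $\kappa=1$
gives back mutually unbiased bases, and as $\kappa$ approaches $1/d$ the outcomes
carry less and less information. Complete sets of $d+1$ such measurements exist
in every dimension when $\kappa$ is small enough, so the problem is to find the
largest possible purity $\kappa^*(d)$.

The construction in \cite{KG} gives $\kappa=1/d+2/d^2$, which its authors point
out is very close to the useless value $1/d$. Graydon and Appleby \cite{GA} view
the problem as that of shrinking the complementarity polytope of \cite{BE} until
it fits among the states. The measurements in \cite{SASJ} have any purity, but a
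complete set of them is as hard to find as a complete set of bases. The question
also arises in statistics, where an optimal estimation rate in
\cite[Section~5.3]{BJS} extends to all dimensions provided complete sets with
$\kappa$ near $1$ can be found. To our knowledge, no bound of larger order than
$1/d$ was known to hold for all $d$. We prove that
\begin{equation}\label{eq:main}
   \kappa^*(d)>1-\frac{4}{\sqrt d}\qquad\text{for every } d\ge2 .
\end{equation}
Thus $\kappa^*(d)\to1$, which settles the asymptotic form of the problem.

Our setting comes from the work of Bodmann and King on packings of states with
limited purity \cite{BK}, and our construction resembles theirs. They let a combinatorial design decide how rank-one
projections are added up, and obtain optimal arrangements of higher rank. They
also exhibit Gabor frames whose vectors form simplices along the lines of an
affine plane, and attach a pure state to each line. An affine plane is more than
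one can expect for a general order $d$, but a net with three parallel classes is
always available. We use Gabor frames that are equiangular except along the lines
of such a net, where the inner products are too small. Mixing in a little of the
pure state attached to each line repairs this defect exactly.

For general $d$ the frame comes from number theory, and \eqref{eq:main} depends
on two preprints of Radchenko and Wheeler, which we use without reproving them.
The first \cite{RW1} establishes polynomial identities between special values of
Faddeev's quantum dilogarithm. The second \cite{RW2} determines the Galois action
on these values, as predicted by Stark; for its contents we follow the account in
\cite[Section~1]{Var}. A reader who prefers not to rely on \cite{RW2} should
regard \eqref{eq:main} as conditional on Stark's conjecture for the field
$\bQ(\sqrt{d^2+4d})$. Only Theorem~\ref{thm:main} and its corollaries are
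affected.

The material is arranged in five further sections.

Section~\ref{sec:prelim} fixes the terminology for measurements, recalls Rankin's
bound, and introduces ambiguity functions and nets.

The construction itself is in Section~\ref{sec:nets}. Theorem~\ref{thm:net} turns
a matrix whose ambiguity function has constant modulus off a net into a complete
set of mutually unbiased measurements, with an explicit purity.

Section~\ref{sec:gauss} applies this to a net with two parallel classes. By
Corollary~\ref{cor:q-1}, $\kappa^*(d)>1-2/\sqrt d$ whenever $d+1$ is a prime
power. In dimension six this raises the value $2/9$ from \cite{KG} to more than
$0.54$.

In Section~\ref{sec:dilog} we show that a unitary finite quantum dilogarithm fits
a net with three parallel classes. This leads to Theorem~\ref{thm:main}, the
precise form of \eqref{eq:main}.

Section~\ref{sec:arr} draws consequences for packings of states with limited
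purity and for state estimation.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d\ge2$. A \emph{state} is a positive semidefinite $d\times d$ matrix
$W$ of trace one, and its \emph{purity} is $\tr W^2$. We write $\|\cdot\|$ for
the Euclidean norm of a vector and the Hilbert--Schmidt norm of a matrix.

\begin{defn}[\cite{KG}]\label{def:mum}
Let $0<\eta\le1$. A \emph{complete set of mutually unbiased measurements} with
\emph{contraction} $\eta$ is a family of states $W_{b,j}$ on $\bC^d$, where $b$
takes $d+1$ values and $j$ takes $d$ values, such that $\sum_jW_{b,j}=I$ for each
$b$ and
\begin{equation}\label{eq:mum}
   \tr(W_{b,j}W_{b',j'})=\frac1d+\eta^2\,\delta_{b,b'}\Bigl(\delta_{j,j'}-\frac1d\Bigr).
\end{equation}
All of these states have purity
\begin{equation}\label{eq:kappa}
   \kappa=\frac1d+\Bigl(1-\frac1d\Bigr)\eta^2\ \ge\ \eta^2 .
\end{equation}
The supremum of the purities of such families is denoted by $\kappa^*(d)$.
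\end{defn}

This is the definition in \cite{KG}, written with the parameter used in
\cite{GA}. Replacing every $W_{b,j}$ by $tW_{b,j}+(1-t)I/d$, with $0<t\le1$,
changes $\eta$ to $t\eta$. Together with compactness, this shows that the
attainable purities form the interval $(1/d,\kappa^*(d)]$. A state of purity one
is a rank-one projection, so $\kappa^*(d)=1$ if and only if $\bC^d$ has $d+1$
mutually unbiased bases.

The relevant packing bound is due to Rankin \cite{Ran}. Its formulation for
states of limited purity is from \cite[Section~2]{BK}.

\begin{thm}\label{thm:rankin}
Among more than $d^2$ states on $\bC^d$ of purity at most $\kappa$, there are
two, $W$ and $W'$, with $\|W-W'\|^2\le2(\kappa-1/d)$.
\end{thm}

\begin{proof}
The matrices $W-I/d$ have squared norm at most $\kappa-1/d$ and lie in a real
inner product space of dimension $d^2-1$. Such a space contains at most $d^2$
vectors with pairwise negative inner products. Hence two of the matrices have a
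non-negative inner product, and these satisfy the inequality.
\end{proof}

We now index the standard basis $\{e_x\}$ of $\bC^d$ by an abelian group $G$ of
order $d$, with character group $\widehat G$. The group
$\Gamma=G\times\widehat G$ is the \emph{phase space}. We write it additively.

\begin{defn}
The \emph{displacement operator} belonging to $a=(v,\chi)\in\Gamma$ is given by
$D_ae_x=\chi(x)e_{x+v}$. The \emph{ambiguity function} of a matrix $W$ is
$\cA_W(a)=\tr(D_aW)$. For a vector $\psi$ we abbreviate $\cA_{\psi\psi^*}$ to
$\cA_\psi$, so that
\begin{equation}\label{eq:amb}
   \cA_\psi(v,\chi)=\sum_{x\in G}\chi(x)\psi(x)\ol{\psi(x+v)} .
\end{equation}
The vectors $\{D_a\psi\}_{a\in\Gamma}$ form the \emph{Gabor frame} generated by
$\psi\ne0$.
\end{defn}

For $a=(v,\chi)$ and $a'=(v',\chi')$, put $[a,a']=\chi(v')\ol{\chi'(v)}$. Direct
calculation gives $D_aD_{a'}=[a,a']D_{a'}D_a$ and
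$\tr(D_aD_{a'}^*)=d\,\delta_{a,a'}$. It follows that Hermitian matrices $W,W'$
satisfy
\begin{equation}\label{eq:parseval}
   \cA_{D_aWD_a^*}(c)=[c,a]\,\cA_W(c),\qquad
   \tr(WW')=\frac1d\sum_{c\in\Gamma}\cA_W(c)\ol{\cA_{W'}(c)} .
\end{equation}

\begin{defn}
A \emph{net} in $\Gamma$ is a list $\Lambda_0,\dots,\Lambda_m$ of subgroups of
order $d$, any two of which intersect in $\{0\}$. We always take
$\Lambda_0=\{0\}\times\widehat G$. The cosets of $\Lambda_i$ are the \emph{lines}
in the $i$th \emph{parallel class}. A unit vector $\theta_i$ is a \emph{line
state} for $\Lambda_i$ if $|\cA_{\theta_i}|$ is the indicator function of
$\Lambda_i$.
\end{defn}

A line state is an eigenvector of $D_a$ for each $a\in\Lambda_i$, so the
projection onto $D_a\theta_i$ depends only on the line $a+\Lambda_i$. By
\eqref{eq:parseval}, the projections belonging to the parallel classes come from
$m+1$ mutually unbiased bases.

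\begin{ex}\label{ex:lines}
By \eqref{eq:amb}, the vector $\theta_0=e_0$ is a line state for $\Lambda_0$, and
the constant vector $\theta_1=d^{-1/2}\mathbf 1$ is a line state for
$\Lambda_1=G\times\{1\}$. In both cases the ambiguity function itself is the
indicator function of the subgroup.
\end{ex}

\section{Mutually unbiased measurements and nets}\label{sec:nets}

We first reduce the construction of $d+1$ measurements to that of a single state.
Its orbit will supply one measurement for each line parallel to $\Lambda_0$, and
the remaining measurement will be diagonal.

\begin{prop}\label{prop:orbit}
Let $\eta>0$, and let $W$ be a state with
\[
   \cA_W(a)=0\quad(a\in\Lambda_0\setminus\{0\}),\qquad
   |\cA_W(a)|=\eta/\sqrt d\quad(a\notin\Lambda_0).
\]
Then $\eta\le1$, and the states
\[
   W_{v,\chi}=D_{(v,\chi)}WD_{(v,\chi)}^*,\qquad
   W_{\infty,x}=\eta\,e_xe_x^*+(1-\eta)I/d\qquad(v,x\in G,\ \chi\in\widehat G)
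\]
form a complete set of mutually unbiased measurements with contraction $\eta$.
\end{prop}

\begin{proof}
Let $a=(v,\chi)$ and $a'=(v',\chi')$. The character $c\mapsto[c,a-a']$ has sum
$d^2\delta_{a,a'}$ over $\Gamma$ and sum $d\,\delta_{v,v'}$ over $\Lambda_0$.
Since $\cA_W(0)=1$, the identities \eqref{eq:parseval} give
\[
   \tr(W_aW_{a'})=\frac1d+\frac{\eta^2}{d^2}\sum_{c\notin\Lambda_0}[c,a-a']
   =\frac1d+\eta^2\Bigl(\delta_{a,a'}-\frac{\delta_{v,v'}}d\Bigr).
\]
This is \eqref{eq:mum} for $b,b'\in G$. Taking $a=a'$ and using $\tr W^2\le1$
shows that $\eta\le1$, so each $W_{\infty,x}$ is a state.

The restriction of $\cA_W$ to $\Lambda_0$ is the Fourier transform of the
diagonal of $W$. Hence every diagonal entry of $W$, and of each $W_a$, equals
$1/d$. Therefore $\tr(W_aW_{\infty,x})=1/d$. Moreover, the $(x,y)$ entry of
$\sum_\chi W_{v,\chi}$ contains the factor $\sum_\chi\chi(x-y)=d\,\delta_{x,y}$,
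so this sum is $I$.

Finally, $W_{\infty,x}=I/d+\eta(e_xe_x^*-I/d)$. These states sum to $I$ and
satisfy \eqref{eq:mum} among themselves.
\end{proof}

If $W$ is pure, Proposition~\ref{prop:orbit} produces $d+1$ mutually unbiased
bases. We therefore ask for less, and allow the ambiguity function to take the
wrong value on a net.

\begin{defn}\label{def:flat}
Let $\Lambda_0,\dots,\Lambda_m$ be a net with line states
$\theta_0,\dots,\theta_m$. A positive semidefinite matrix $\Psi$ is \emph{flat
off the net}, with \emph{height} $\alpha>0$ and \emph{defects}
$\beta_0,\dots,\beta_m\ge0$, if
\[
   \cA_\Psi(a)=-\beta_i\,\cA_{\theta_i}(a)\quad(a\in\Lambda_i\setminus\{0\}),\qquad
   |\cA_\Psi(a)|=\alpha\quad(a\notin\Lambda_0\cup\dots\cup\Lambda_m).
\]
\end{defn}

The negative sign is the same one that distinguishes the simplices in the
Gabor--Steiner frames of \cite{BK}. It allows us to cancel the defect on
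$\Lambda_0$ by \emph{adding} a positive matrix.

\begin{thm}\label{thm:net}
Suppose that $\Psi$ is flat off a net as in Definition~\ref{def:flat}. Then
$\bC^d$ has a complete set of mutually unbiased measurements with contraction
\[
   \eta=\frac{\alpha\sqrt d}{T},\qquad\text{where}\quad
   T=\tr\Psi+m\alpha+\sum_{i=0}^m\beta_i .
\]
The states in $d$ of these measurements are the displacements of
\begin{equation}\label{eq:W}
   W=\frac1T\Bigl(\Psi+\beta_0\,\theta_0\theta_0^*
       +\sum_{i=1}^m(\alpha+\beta_i)\,\theta_i\theta_i^*\Bigr).
\end{equation}
\end{thm}

\begin{proof}
The matrix $W$ is positive semidefinite and has trace one. A point $a\ne0$ lies
in at most one of the subgroups, so at most one $\cA_{\theta_i}(a)$ is non-zero.
Consequently,
\[
   T\cA_W(a)=
   \begin{cases}
     0,& a\in\Lambda_0\setminus\{0\},\\
     \alpha\,\cA_{\theta_i}(a),& a\in\Lambda_i\setminus\{0\},\ 1\le i\le m,\\
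     \cA_\Psi(a),& a\notin\Lambda_0\cup\dots\cup\Lambda_m .
   \end{cases}
\]
In the last two cases the modulus is $\alpha$. Now apply
Proposition~\ref{prop:orbit}.
\end{proof}

When $\Psi=\psi\psi^*$, the state at the point $a$ is a mixture of the frame
vector $D_a\psi$ and the pure states of the lines through $a$. In the examples
with $\Psi$ of rank one, $\tr\Psi\approx d$, $\alpha\approx\sqrt d$ and
$\beta_i\le1$. Each parallel class other than the first then costs about
$d^{-1/2}$ in the contraction.

\begin{ex}[\cite{All}]
Let $p\ge5$ be prime, $G=\bZ_p$ and $\psi(x)=e^{2\pi ix^3/p}$. For $v\ne0$ the
sum \eqref{eq:amb} is a quadratic Gauss sum of modulus $\sqrt p$, and it vanishes
on $\Lambda_0\setminus\{0\}$. Here $m=0$ and $\beta_0=0$, so $\eta=1$. We recover
Alltop's mutually unbiased bases.
\end{ex}

\section{Nearly pure measurements from Gauss sums}\label{sec:gauss}

The next case is the net with two parallel classes from Example~\ref{ex:lines}.
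The vectors we use, additive characters of a finite field restricted to a
multiplicative group, are familiar from approximately unbiased bases \cite{KRSW}
and from weighted $2$-designs \cite{RS}. Theorem~\ref{thm:net} converts them into
exactly $d+1$ exactly unbiased measurements.

\begin{thm}\label{thm:gauss}
Let $q=kd+1$ be a prime power with $\gcd(k,d)=1$. Then $\bC^d$ has a complete set
of mutually unbiased measurements with contraction $\eta=\sqrt d/(\sqrt q+1)$.
\end{thm}

\begin{proof}
Write $\bF_q^\times=G\times C$ with $|G|=d$ and $|C|=k$. In this proof $G$ is
written multiplicatively. Let $\lambda$ be a non-trivial additive character of
$\bF_q$, and define
\[
   \psi_c(x)=\lambda(cx)\quad(x\in G,\ c\in C),\qquad
   \Psi=\sum_{c\in C}\psi_c\psi_c^* .
\]
Extend $\chi\in\widehat G$ to $\bF_q^\times$ by making it trivial on $C$. By
\eqref{eq:amb},
\[
   \cA_\Psi(v,\chi)=\sum_{c\in C}\sum_{x\in G}\chi(x)\lambda\bigl((1-v)cx\bigr)
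   =\sum_{y\in\bF_q^\times}\chi(y)\lambda\bigl((1-v)y\bigr).
\]
If $v=1$ and $\chi\ne1$, the sum is $0$. If $v\ne1$ and $\chi=1$, it is $-1$. If
$v\ne1$ and $\chi\ne1$, it is a Gauss sum of modulus $\sqrt q$. Hence $\Psi$ is
flat off the net $\Lambda_0,\Lambda_1$, with $\alpha=\sqrt q$, $\beta_0=0$ and
$\beta_1=1$. Since $\tr\Psi=q-1$, Theorem~\ref{thm:net} applies with
$T=q+\sqrt q$.
\end{proof}

Taking $k=1$ and using \eqref{eq:kappa} gives the following bound.

\begin{cor}\label{cor:q-1}
If $q=d+1$ is a prime power, then
\[
   \kappa^*(d)\ge\frac1d+\Bigl(1-\frac1d\Bigr)\frac{\sqrt q-1}{\sqrt q+1}
   >1-\frac2{\sqrt d}.
\]
\end{cor}

\begin{ex}
Let $d=6$, $G=\bF_7^\times$ and $\psi(x)=e^{2\pi ix/7}$. The rank-two state
\[
   W=\frac1{7+\sqrt7}\Bigl(\psi\psi^*+\frac{1+\sqrt7}6\,\mathbf1\mathbf1^*\Bigr)
\]
leads to seven mutually unbiased measurements on $\bC^6$ of purity
$(23-5\sqrt7)/18=0.5428\ldots$.
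\end{ex}

\section{Nearly pure measurements from finite quantum dilogarithms}\label{sec:dilog}

To reach every dimension we need a replacement for the finite field. It is
provided by a system of equations that Izumi found in his study of subfactors
\cite{Izu}, and that Evans and Gannon used to classify near-group categories
\cite{EG}. We write the equations in the normalization of \cite{RW1}. Set
\[
   \eps=\frac{d+2+\sqrt{d^2+4d}}2,\qquad
   \beta=1-\eps^{-1}=\frac{\sqrt{d^2+4d}-d}2\in(0,1).
\]
A \emph{quadratic form} on $G$ will mean a function $Q$ from $G$ to the roots of
unity for which $B(x,y)=Q(x+y)/(Q(x)Q(y))$ is a non-degenerate bicharacter. We
then identify $u\in G$ with $B(\cdot,u)\in\widehat G$, so that $\Gamma=G\times G$.

\begin{defn}\label{def:dilog}
Let $Q$ be a quadratic form on $G$. A function $E\colon G\to\bC$ is a
\emph{unitary dilogarithm} if $E(0)=\pm\eps^{-1/2}$, if
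\begin{equation}\label{eq:refl}
   |E(x)|=1\quad\text{and}\quad E(x)E(-x)Q(x)=1\qquad\text{for }x\ne0,
\end{equation}
and if there is a sign $s\in\{\pm1\}$ such that, for all $(v,u)\ne(0,0)$,
\begin{equation}\label{eq:five}
   \sum_{x\in G}B(x,u)E(x)\ol{E(x+v)}=s\sqrt d\;E(u+v)\,\ol{E(u)}\;\ol{E(v)} .
\end{equation}
\end{defn}

\begin{ex}
On $G=\bZ_2$ with $Q(1)=i$, the values $E(0)=(2+\sqrt3)^{-1/2}$ and
$E(1)=e^{3\pi i/4}$ define a unitary dilogarithm, with $s=-1$.
\end{ex}

Equation \eqref{eq:five} is a finite version of the five-term relation. For our
purposes, what matters is that its left-hand side is the ambiguity function of
the vector $E$.

\begin{lem}\label{lem:flat}
Let $E$ be a unitary dilogarithm. Then $\|E\|^2=d-\beta$, and $EE^*$ is flat off
the net
\[
   \Lambda_0=\{(0,u):u\in G\},\quad\Lambda_1=\{(v,0):v\in G\},\quad
   \Lambda_2=\{(v,-v):v\in G\},
\]
with height $\sqrt d$ and all three defects equal to $\beta$.
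\end{lem}

\begin{proof}
We use $\theta_0$ and $\theta_1$ from Example~\ref{ex:lines}, and
$\theta_2=d^{-1/2}\,\ol Q$. Since $\ol{Q(x)}Q(x+v)=Q(v)B(x,v)$,
\[
   \cA_{\theta_2}(v,u)=\frac{Q(v)}d\sum_{x\in G}B(x,u+v)=Q(v)\,\delta_{u,-v},
\]
so $\theta_2$ is a line state for $\Lambda_2$.

We have $|E(x)|^2=1-\beta\,\delta_{x,0}$, which gives the norm of $E$. For $v=0$
and $u\ne0$ it also shows that the left-hand side of \eqref{eq:five} is $-\beta$.
The right-hand side is then $s\sqrt d\,E(0)$, because $E(0)$ is real. Hence
\[
   s\sqrt d\,E(0)=-\beta .
\]
Using this together with \eqref{eq:refl} and \eqref{eq:five}, we find for
$v\ne0$ that
\[
   \cA_E(v,0)=-\beta\,|E(v)|^2=-\beta,\qquad
   \cA_E(v,-v)=-\beta\,\ol{E(-v)E(v)}=-\beta\,Q(v).
\]
Thus $\cA_E=-\beta\cA_{\theta_i}$ on $\Lambda_i\setminus\{0\}$ for $i=0,1,2$. At
all other non-zero points, $u$, $v$ and $u+v$ are non-zero, and \eqref{eq:five}
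gives $|\cA_E(v,u)|=\sqrt d$.
\end{proof}

It remains to find a unitary dilogarithm on some group of order $d$. We state the
two results that we import, beginning with the notation they require.

Let $K=\bQ(\eps)\subset\bR$. We write $t'$ for the conjugate of $t\in K$ and
$\infty_2$ for the real place $t\mapsto t'$. The number $\eps$ is a unit with
$\eps'=\eps^{-1}$. Choose $\omega$ with $\cO_K=\bZ+\bZ\omega$ and
$0<\omega'<1<\omega$. In the basis $(\omega,1)$, multiplication by $\eps$ is
given by a matrix $\gamma\in\mathrm{SL}_2(\bZ)$ that has trace $d+2$, fixes
$\omega$, and has positive lower left entry. To such a pair $(\gamma,\omega)$,
Radchenko and Wheeler attach an abelian group $G$, a quadratic form $Q_0$ with
bicharacter $B_0$, and two functions $F^\pm$ on $G$. The latter are special
values of the modular quantum dilogarithm $\Phi_{\gamma,m,n}(z;\omega)$,
multiplied by a root of unity.

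For a non-zero ideal $\ff\ne\cO_K$ and a ray class $\fc$ modulo $\ff\infty_2$,
the \emph{Stark--Shintani invariant} is
\[
   S_\fc=\exp\bigl(\zeta'(0,\fc)-\zeta'(0,\fr\fc)\bigr).
\]
Here $\zeta(\cdot,\fc)$ is the partial zeta function, and $\fr$ is the class of
$(t)$ for any $t\equiv1\pmod\ff$ with $t'<0$. Since $\fr^2=1$, we have
$S_{\fr\fc}=S_\fc^{-1}$.

\begin{thm}[{\cite[Theorems 1 and 2, Section 2]{RW1}}]\label{thm:RW1}
The group $G$ has order $d$, and the values of $F^\pm$ are non-zero algebraic
numbers with the following properties.
\begin{enumerate}
\item[(a)] $F^\pm(0)=\eps^{\pm1/2}$, and $F^+(u)=F^-(u)$ for $u\ne0$.
\item[(b)] $F^+(u)F^-(-u)=Q_0(u)^{-1}$ for all $u$.
\item[(c)] For $(u,v)\ne(0,0)$,
\[
   \frac1{\sqrt d}\sum_{x\in G}B_0(x,u)\frac{F^+(x)}{F^-(x+v)}
   =\frac{F^+(u+v)}{F^-(u)F^-(v)} .
\]
\item[(d)] For $u\ne0$, the number $|F^+(u)|$ is a rational power of some
$S_\fc$, and $\ol{F^+(u)}=F^+(-u)^{-1}$.
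\end{enumerate}
\end{thm}

Part (d) is not displayed as a single statement in \cite{RW1}, so we say how it
is read off. The index $u$ determines a non-zero point of $K/\cO_K$ fixed by
$\eps$. If $\ff$ is the annihilator of this point, then $\eps\equiv1\pmod\ff$.
Hence $\gamma$ is a power of the matrix in the Shintani--Yamamoto formula of
\cite[Section~2.3]{RW1}, and that formula, with the cocycle relation, gives the
first claim. For the second, the product defining $\Phi$ gives
$\ol{\Phi_{\gamma,m,n}(z;\omega)}=\Phi_{\gamma,1-m,1-n}(-z;\omega)^{-1}$ for real
$z$. At the points in question, $\Phi$ does not change when both indices are
shifted by one \cite[Section~2.2]{RW1}. Both claims also appear, in different
notation, in the work of Kopp \cite{Kop}.

The second result is the reciprocity law conjectured by Stark \cite{Sta}. It is
the input that \cite{RW2} combines with the program of \cite{AFK1} to prove
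Zauner's conjecture.

\begin{thm}[\cite{RW2}]\label{thm:RW2}
The numbers $S_\fc$ lie in the ray class field $H\subset\bR$ of $K$ modulo
$\ff\infty_2$, and the Artin map satisfies $\Art(\fa)S_\fc=S_{\fa\fc}$ for all
ray classes $\fa$ and $\fc$.
\end{thm}

The functions $F^\pm$ are not unimodular. It is noted in \cite{AFK2} that a
suitable Galois automorphism is what is needed to pass to unitary solutions. We
carry out this step in the form we need.

\begin{prop}\label{prop:exist}
For every $d\ge2$, some abelian group of order $d$ carries a unitary dilogarithm.
\end{prop}

\begin{proof}
Let $\sigma$ be an automorphism of $\ol\bQ$ with $\sigma(\eps)=\eps^{-1}$, and put
\[
   E=\sigma\circ F^+,\qquad Q=\sigma\circ Q_0,\qquad B=\sigma\circ B_0 .
\]
Then $Q$ is a quadratic form with bicharacter $B$. By (a), $E(0)^2=\eps^{-1}$, and
in particular $E(0)$ is real.

The restriction of $\sigma$ to a ray class field $H$ is an embedding above
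$\infty_2$. By class field theory, complex conjugation in this embedding is
induced by $\Art(\fr)$. Theorem~\ref{thm:RW2} therefore gives
\[
   |\sigma(S_\fc)|^2=\sigma(S_\fc S_{\fr\fc})=1 .
\]
Now let $u\ne0$. By (a), (b) and (d), $Q_0(u)F^+(u)^2=|F^+(u)|^2$. Since $Q_0(u)$
is a root of unity, (d) yields integers $n>0$ and $l$ with $F^+(u)^n=S_\fc^{\,l}$.
Applying $\sigma$, we obtain $|E(u)|=1$. Applying $\sigma$ to (b) gives the rest
of \eqref{eq:refl}.

We claim that $1/\sigma(F^-(x))=\ol{E(x)}$ for all $x\in G$. For $x\ne0$ this
holds because $F^-(x)=F^+(x)$ and $|E(x)|=1$. For $x=0$ it holds because
$1/F^-(0)=F^+(0)$ and $E(0)$ is real. Hence $\sigma$ transforms (c) into
\eqref{eq:five}, with $s=\sigma(\sqrt d)/\sqrt d$.
\end{proof}

\begin{thm}\label{thm:main}
For every $d\ge2$, the space $\bC^d$ has a complete set of $d+1$ mutually
unbiased measurements with contraction and purity
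\[
   \eta_d=\frac d{d+2\sqrt d+2\beta},\qquad
   \kappa_d=\frac1d+\Bigl(1-\frac1d\Bigr)\eta_d^2>1-\frac4{\sqrt d}.
\]
The states in $d$ of the measurements have rank at most four. In particular,
$\kappa^*(d)\to1$ as $d\to\infty$.
\end{thm}

\begin{proof}
Take $E$ from Proposition~\ref{prop:exist}. By Lemma~\ref{lem:flat},
Theorem~\ref{thm:net} applies to $\Psi=EE^*$ with $m=2$, $\alpha=\sqrt d$ and
\[
   T=(d-\beta)+2\sqrt d+3\beta=d+2\sqrt d+2\beta .
\]
This gives the contraction $\eta_d$, and \eqref{eq:W} is a sum of four matrices of
rank one. For the inequality, put $t=d^{-1/2}$. Since $\beta<1$, we have
$\eta_d^{-1}<1+2t+2t^2$, while
\[
   (1-4t)(1+2t+2t^2)^2=1-8t^2-24t^3-28t^4-16t^5<1 .
\]
Thus $\kappa_d\ge\eta_d^2>1-4t$.
\end{proof}

\begin{ex}
The smallest $d$ for which neither $d$ nor $d+1$ is a prime power is $14$. Here
$\kappa_{14}\approx0.405$, whereas the construction in \cite{KG} gives about
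$0.082$.
\end{ex}

We close the section with what remains open. The error term in
Theorem~\ref{thm:main} cannot be dropped altogether, because \cite{OAI} implies
$\kappa^*(6)<1$. We do not determine $\kappa^*(d)$ exactly in any new dimension,
and we do not know whether $d^{-1/2}$ is the best possible rate. Any lower bound
$1-\kappa^*(d)>0$ rules out $d+1$ mutually unbiased bases in $\bC^d$, so a
matching bound for infinitely many $d$ would be a substantial result on that
problem.

\section{Optimal arrangements and state estimation}\label{sec:arr}

Mutually unbiased bases are useful both as packings and as measurements.
Theorem~\ref{thm:main} carries each of these uses over to all dimensions. We
begin with the packing problem of \cite{BK}.

\begin{cor}\label{cor:pack}
Let $d^2<n\le d(d+1)$ and $1/d<\kappa\le\kappa_d$. Among all arrangements of $n$
states on $\bC^d$ of purity at most $\kappa$, the largest possible value of
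$\min_{j\ne l}\|W_j-W_l\|^2$ is $2(\kappa-1/d)$. It is attained by any $n$ states
from a complete set of mutually unbiased measurements of purity $\kappa$.
\end{cor}

\begin{proof}
Such a set exists by Theorem~\ref{thm:main} and the remark after
Definition~\ref{def:mum}. By \eqref{eq:mum}, two of its states have inner product
at most $1/d$, so their squared distance is at least $2(\kappa-1/d)$.
Theorem~\ref{thm:rankin} shows that no arrangement does better.
\end{proof}

For state estimation, let $\rho$ be an unknown state, and put
$p_{b,j}=\tr(\rho W_{b,j})$. Suppose that each of the $d+1$ measurements is
performed on $N$ independent copies of $\rho$, with observed frequencies
$\hat p_{b,j}$. The usual linear estimator is
\[
   \hat\rho=\frac Id+\eta^{-2}\sum_{b,j}\Bigl(\hat p_{b,j}-\frac1d\Bigr)W_{b,j} .
\]

\begin{cor}\label{cor:tom}
For the measurements in Theorem~\ref{thm:main}, the estimator $\hat\rho$ is
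unbiased, and uniformly in $\rho$ and $N$,
\[
   \mathbb E\,\|\hat\rho-\rho\|^2=\bigl(1+O(d^{-1/2})\bigr)\,\frac{d-\tr\rho^2}N .
\]
\end{cor}

\begin{proof}
Let $\mathcal V$ be the space of real arrays $(c_{b,j})$ with $\sum_jc_{b,j}=0$
for each $b$, and let $Lc=\sum_{b,j}c_{b,j}W_{b,j}$. By \eqref{eq:mum},
$\|Lc\|=\eta\|c\|$. Since $\dim\mathcal V=d^2-1$, the map $L/\eta$ is an isometry
onto the Hermitian matrices of trace zero. The adjoint $L^*$ sends $\rho-I/d$ to
the array $(p_{b,j}-1/d)$. It follows that $\hat\rho-\rho=\eta^{-2}L(\hat p-p)$,
so $\hat\rho$ is unbiased, and that
\[
   \sum_{b,j}p_{b,j}^2=\frac{d+1}d+\eta^2\Bigl(\tr\rho^2-\frac1d\Bigr).
\]
The variance of $\hat p_{b,j}$ is $p_{b,j}(1-p_{b,j})/N$. Therefore
\[
   N\,\mathbb E\,\|\hat\rho-\rho\|^2
   =\eta^{-2}\Bigl(d+1-\sum_{b,j}p_{b,j}^2\Bigr)
   =d-\tr\rho^2+\frac{d^2-1}d\,(\eta^{-2}-1).
\]
The claim follows because $d-\tr\rho^2\ge d-1$ and $\eta_d^{-2}-1=O(d^{-1/2})$.
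\end{proof}

Setting $\eta=1$ in the last display shows that $(d-\tr\rho^2)/N$ is exactly the
error of a complete set of mutually unbiased bases. With the purity
$1/d+2/d^2$, the same formula gives an error larger by a factor of about $d^2/2$.

\begin{thebibliography}{99}

\bibitem{All} W.~O. Alltop, Complex sequences with low periodic correlations,
\emph{IEEE Trans. Inform. Theory} 26 (1980), 350--354.

\bibitem{AFK1} M.~Appleby, S.~T. Flammia and G.~S. Kopp, A constructive approach
to Zauner's conjecture via the Stark conjectures, arXiv:2501.03970.

\bibitem{AFK2} M.~Appleby, S.~T. Flammia and G.~S. Kopp, The twisted convolution
identity and ghost $r$-SICs from finite quantum dilogarithms, arXiv:2609.39192.

\bibitem{BE} I.~Bengtsson and \AA.~Ericsson, Mutually unbiased bases and the
complementarity polytope, \emph{Open Syst. Inf. Dyn.} 12 (2005), 107--120.

\bibitem{BK} B.~G. Bodmann and E.~J. King, Optimal arrangements of classical and
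quantum states with limited purity, \emph{J. London Math. Soc.} 101 (2020),
393--431.

\bibitem{BJS} C.~Butucea, J.~Johannes and H.~Stein, Optimal estimation of
high-dimensional quantum states using locally gentle measurements,
arXiv:2607.24491.

\bibitem{EG} D.~E. Evans and T.~Gannon, Near-group fusion categories and their
doubles, \emph{Adv. Math.} 255 (2014), 586--640.

\bibitem{GA} M.~A. Graydon and D.~M. Appleby, Quantum conical designs,
\emph{J. Phys. A} 49 (2016), 085301.

\bibitem{Izu} M.~Izumi, The structure of sectors associated with Longo--Rehren
inclusions II. Examples, \emph{Rev. Math. Phys.} 13 (2001), 603--674.

\bibitem{KG} A.~Kalev and G.~Gour, Mutually unbiased measurements in finite
dimensions, \emph{New J. Phys.} 16 (2014), 053038.

\bibitem{KRSW} A.~Klappenecker, M.~R\"otteler, I.~E. Shparlinski and
A.~Winterhof, On approximately symmetric informationally complete positive
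operator-valued measures and related systems of quantum states,
\emph{J. Math. Phys.} 46 (2005), 082104.

\bibitem{Kop} G.~S. Kopp, The Shintani--Faddeev modular cocycle: Stark units from
$q$-Pochhammer ratios, arXiv:2411.06763.

\bibitem{MW} D.~McNulty and S.~Weigert, Mutually unbiased bases in composite
dimensions -- a review, \emph{Quantum} 10 (2026), 2051.

\bibitem{OAI} OpenAI, The maximum number of mutually unbiased bases in dimension
six, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{RW1} D.~Radchenko and C.~Wheeler, Real quadratic fields and finite
quantum dilogarithms I, arXiv:2609.21892.

\bibitem{RW2} D.~Radchenko and C.~Wheeler, subsequent preprint (2026) on the
Galois action and reciprocity laws for Stark--Shintani invariants; reference [14]
of \cite{Var}.

\bibitem{Ran} R.~A. Rankin, The closest packing of spherical caps in $n$
dimensions, \emph{Proc. Glasgow Math. Assoc.} 2 (1955), 139--144.

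\bibitem{RS} A.~Roy and A.~J. Scott, Weighted complex projective $2$-designs from
bases: optimal state determination by orthogonal measurements,
\emph{J. Math. Phys.} 48 (2007), 072110.

\bibitem{SASJ} M.~Salehi, S.~J. Akhtarshenas, M.~Sarbishaei and H.~Jaghouri,
Mutually unbiased measurements with arbitrary purity, arXiv:2105.08831.

\bibitem{Sta} H.~M. Stark, $L$-functions at $s=1$. III. Totally real fields and
Hilbert's twelfth problem, \emph{Adv. Math.} 22 (1976), 64--84.

\bibitem{Var} B.~Varadarajan, Exact Weyl--Heisenberg SICs from ghost-guided
algebraic reconstruction, arXiv:2612.04533.

\bibitem{WF} W.~K. Wootters and B.~D. Fields, Optimal state-determination by
mutually unbiased measurements, \emph{Ann. Physics} 191 (1989), 363--381.

\end{thebibliography}

\end{document}
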